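\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{define}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\tilt}{tilt}
\newcommand{\T}[1]{\mathrm{T}_{#1}(K)}
\newcommand{\oR}{\overline{R}}
\newcommand{\oP}{\overline{P}}

\begin{document}
\title[Tilting modules over Harada algebras]{A short proof of the classification of tilting modules over Harada algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamaura classified the modules of projective dimension at most one over a left Harada algebra, and showed that its tilting modules correspond to those over a product of upper triangular matrix algebras.
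We derive both theorems from one elementary lemma on extending homomorphisms between projective modules.
The proof needs no matrix reduction, no change of rings and no $\tau$-tilting theory.
\end{abstract}

\maketitle

\section{Main results}
Harada algebras include both quasi-Frobenius algebras and Nakayama algebras; see \cite{BO} for their structure theory.
Their indecomposable projective modules are arranged in chains, each headed by an injective module.

\begin{define}\label{def_Harada}
A basic algebra $R$ is a \emph{left Harada algebra of type $(n_1,\dots,n_m)$} if it has a complete set of orthogonal primitive idempotents $e_{ia}$ $(1\le i\le m,\ 1\le a\le n_i)$ such that
\begin{enumerate}
\item each $e_{i1}R$ is injective,
\item $e_{ia}R\simeq J(e_{i,a-1}R)$ whenever $a\ge2$.
\end{enumerate}
We write $J(X)$ for the radical of a module $X$, and $J^k(X)$ for its iterates.
\end{define}

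The modules to be classified are the following.

\begin{define}
A module $T$ of projective dimension at most one with $\Ext^1_R(T,T)=0$ is a \emph{partial tilting module}.
It is a \emph{tilting module} if, in addition, there is an exact sequence $0\to R\to T_0\to T_1\to0$ with $T_0,T_1\in\mathrm{add}\,T$.
The isomorphism classes of basic tilting modules form the set $\tilt(R)$.
\end{define}

Fix a left Harada algebra $R$ of type $(n_1,\dots,n_m)$, and set
\[
P_{ia}:=J^{a-1}(e_{i1}R)\simeq e_{ia}R\quad(1\le a\le n_i),\qquad P_{i,n_i+1}:=0 .
\]
Thus $P_{i,a+1}$ is the unique maximal submodule of $P_{ia}$ for $a<n_i$, though in general not for $a=n_i$.
The zero term lets us treat projective and nonprojective modules together, by putting
\[
M_i(a,b):=P_{ia}/P_{ib}\qquad(1\le i\le m,\ 1\le a<b\le n_i+1).
\]
Our purpose is to give a short proof of the next two theorems, which are due to Yamaura \cite[Theorems 1.3 and 1.4]{Y}.

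\begin{thm}\label{thm_pd}
Every indecomposable $R$-module of projective dimension at most one is isomorphic to exactly one $M_i(a,b)$.
Conversely, each $M_i(a,b)$ is indecomposable. It is projective if $b=n_i+1$, and has projective dimension one otherwise.
\end{thm}

Let $\T{n}$ be the algebra of upper triangular $n\times n$ matrices over the base field $K$.

\begin{thm}\label{thm_tilt}
The sets $\tilt(R)$ and $\tilt(\T{n_1})\times\dots\times\tilt(\T{n_m})$ are in bijection.
\end{thm}

These are proved in Sections 2 and 3.
In Section 4 we check that our bijection is given by tensoring with a factor algebra of $R$, which is the sharper form of the result in \cite[Theorem 4.2]{Y}.
In Section 5 we express it by triangulations of polygons and recover the count in \cite[Corollary 1.5]{Y}.

\begin{cor}\label{cor_count}
The set $\tilt(R)$ has $\prod_{i=1}^m\frac{1}{n_i+1}\binom{2n_i}{n_i}$ elements.
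\end{cor}

The proof in \cite{Y} diagonalizes monomorphisms between projective modules by inductive row and column operations, supported by a list of factorization properties.
It then constructs a triangular factor algebra $\oR$, invokes the classification of modules over Nakayama algebras, and compares extension groups over $R$ and $\oR$ case by case.
Another route to Theorem \ref{thm_tilt} is offered by Iyama and Zhang \cite[Theorem 4.5]{IZ}.
They match the tilting modules over a $1$-Gorenstein algebra $\Lambda$ with the support $\tau$-tilting modules over $\Lambda/(e)$, where $e\Lambda$ is the projective-injective part of $\Lambda$.
To use this, one must still identify $R/(e)$. Their theorem rests on $\tau$-tilting theory \cite{AIR} and Jasso's reduction theorem \cite{J}, and it does not by itself give Theorem \ref{thm_pd}.

Our proof uses one operation: extend a homomorphism from $P_{ib}$ to a projective module as far up the chain $P_{ib}\subset\dots\subset P_{i1}$ as possible.
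If the extension stops before $P_{i1}$, it is a split monomorphism (Lemma \ref{key}).
One application of this fact gives Theorem \ref{thm_pd}.
A second shows that the vanishing of $\Ext^1$ between the modules $M_i(a,b)$ depends only on their indices.
Hence $\tilt(R)$ depends only on the type of $R$, and $\T{n_1}\times\dots\times\T{n_m}$ has the same type.
The only result of tilting theory that we quote is Bongartz's criterion (Proposition \ref{bongartz}), which is also used in \cite{Y}.

Some ingredients come from \cite[Section 2]{Y}, namely Lemma \ref{chain}, the use of injectivity to extend a map before locating its image, and the comparison of summands by length.
The splitting argument in Section 2 is analogous to a familiar proof of the elementary divisor theorem.
Section 4 follows the construction in \cite[Section 3]{Y}, and the polygon model in Section 5 is well known for $\T{n}$.

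All algebras are finite dimensional over an algebraically closed field $K$, and all modules are finitely generated right modules.

\section{Proof of Theorem \ref{thm_pd}}
We begin with an observation on submodules, from which we deduce the key lemma.

\begin{lemma}\label{chain}
Let $1\le b\le n_i$. A submodule $N$ of $P_{i1}$ either lies in $P_{ib}$ or equals $P_{ik}$ for some $k<b$.
\end{lemma}
\begin{proof}
If $N\not\subset P_{ib}$, there is $k<b$ with $N\subset P_{ik}$ and $N\not\subset P_{i,k+1}$.
As $P_{i,k+1}$ is the unique maximal submodule of $P_{ik}$, we get $N=P_{ik}$.
\end{proof}

\begin{lemma}\label{key}
Let $Q$ be projective and $2\le a\le n_i$.
A homomorphism $f:P_{ia}\to Q$ which does not extend to $P_{i,a-1}$ is a split monomorphism.
\end{lemma}
\begin{proof}
Decompose $Q$ into indecomposable modules.
Some component $g:P_{ia}\to P_{jc}$ of $f$ does not extend to $P_{i,a-1}$, and it suffices to show that $g$ is an isomorphism.
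By injectivity, $g$ does extend to a map $h:P_{i,a-1}\to P_{j1}$.
The image of $h$ cannot lie in $P_{jc}$, so it is $P_{jk}$ for some $k<c$ by Lemma \ref{chain}.
Since $P_{jk}$ is projective and $P_{i,a-1}$ is indecomposable, $h$ is an isomorphism onto $P_{jk}$.
Passing to radicals, we see that $g$ is monic with image $P_{j,k+1}\supset P_{jc}$.
Hence $g$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pd}]
The module $M_i(a,b)$ has projective cover $P_{ia}$ with projective kernel $P_{ib}$.
So it is indecomposable and has the stated projective dimension.
Its top determines $(i,a)$, and its length then determines $b$.
The indecomposable projective modules are the $M_i(a,n_i+1)$.

Let $M$ be indecomposable of projective dimension one.
Write $M=Q/L$ with $Q$ and $L$ projective and $0\ne L\subset J(Q)$.
Choose an indecomposable summand of $L$ of greatest length, and identify it with some $P_{ib}$.
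Extend the inclusion $P_{ib}\to Q$ to a map
\[
s:P_{ia}\longrightarrow Q
\]
with $a\le b$ as small as possible.
Then $s$ is a split monomorphism.
For $a\ge2$ this is Lemma \ref{key}.
For $a=1$, the map $s$ is monic because it is monic on the essential submodule $P_{ib}$ of $P_{i1}$, and it splits because $P_{i1}$ is injective.
Since $s(P_{ib})\subset J(Q)$, it follows that $a<b$.

Take $r:Q\to P_{ia}$ with $rs=1$.
For each indecomposable summand $X$ of $L$, the length of $r(X)$ is at most that of $P_{ib}$, so $r(X)\subset P_{ib}$ by Lemma \ref{chain}.
Thus $r(L)\subset P_{ib}$, while $s(P_{ib})\subset L$.
Therefore $s$ and $r$ induce maps
\[
P_{ia}/P_{ib}\longrightarrow Q/L\longrightarrow P_{ia}/P_{ib}
\]
whose composite is the identity.
As $M$ is indecomposable, $M\simeq M_i(a,b)$.
\end{proof}

\section{Proof of Theorem \ref{thm_tilt}}
The key lemma also tells us which extension groups vanish.

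\begin{prop}\label{ext}
$\Ext^1_R(M_i(a,b),M_j(c,d))\ne0$ if and only if $i=j$ and $a<c\le b<d$.
\end{prop}
\begin{proof}
Put $Y=M_j(c,d)$ and let $\pi:P_{jc}\to Y$ be the projection.
The group in question is nonzero exactly when some map $P_{ib}\to Y$ does not extend to $P_{ia}$.

Suppose that there is such a map. It is nonzero, so $b\le n_i$.
Write it as $\pi f$ with $f:P_{ib}\to P_{jc}$, and extend $f$ to $g:P_{ik}\to P_{jc}$ with $k$ as small as possible.
Then $a<k\le b$.
By Lemma \ref{key}, $g$ is a split monomorphism, hence an isomorphism.
Since $R$ is basic, $(i,k)=(j,c)$.
The automorphism $g$ of $P_{ic}$ preserves $J^{b-c}(P_{ic})=P_{ib}$, so $\pi f\ne0$ gives $P_{ib}\not\subset P_{id}$, that is, $b<d$.

Conversely, let $i=j$ and $a<c\le b<d$.
The restriction of $\pi$ to $P_{ib}$ has image $J^{b-c}(Y)\ne0$.
It does not extend to $P_{ia}$, because any map $P_{ia}\to Y$ sends $P_{ib}=J^{b-a}(P_{ia})$ into the strictly smaller module $J^{b-a}(Y)$.
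\end{proof}

We combine this with the standard criterion for a module to be tilting.

\begin{prop}[{\cite{B}; see \cite[Corollary VI.4.4]{ASS}}]\label{bongartz}
Over an algebra with exactly $n$ isomorphism classes of simple modules, a basic partial tilting module is tilting if and only if it has exactly $n$ indecomposable summands.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_tilt}]
Call a set of pairs of integers \emph{compatible} if it contains no two pairs $(a,b)$, $(c,d)$ with $a<c\le b<d$.
By Theorem \ref{thm_pd} and Propositions \ref{ext} and \ref{bongartz}, the elements of $\tilt(R)$ are, without repetition, the modules
\begin{equation}\label{list}
\bigoplus_{i=1}^m\ \bigoplus_{(a,b)\in S_i}M_i(a,b),
\end{equation}
where each $S_i\subset\{(a,b)\mid1\le a<b\le n_i+1\}$ is compatible and $\sum_i|S_i|=\sum_in_i$.
These conditions involve nothing but the type of $R$.

The first row of $\T{n}$ is injective, being the $K$-dual of the last column, and each later row is isomorphic to the radical of the row above it.
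Hence $A:=\T{n_1}\times\dots\times\T{n_m}$ is also a left Harada algebra of type $(n_1,\dots,n_m)$.
Matching the modules \eqref{list} over $R$ and over $A$ with the same sets $S_1,\dots,S_m$ gives a bijection
\[
\tilt(R)\longrightarrow\tilt(A)=\tilt(\T{n_1})\times\dots\times\tilt(\T{n_m}).\qedhere
\]
\end{proof}

\section{The triangular factor algebra}
Both theorems are now proved. Here we identify our bijection with the one in \cite{Y}.
Put $N_i:=J(P_{in_i})$ and
\[
I:=\bigoplus_{i=1}^m\bigoplus_{a=1}^{n_i}J^{n_i-a+1}(e_{ia}R).
\]
We identify $e_{ia}R$ with $P_{ia}$, so that $I$ is the sum of the submodules $N_i\subset P_{ia}$.

\begin{prop}\label{factor}
The right ideal $I$ is two-sided, and $\oR:=R/I$ is isomorphic to $A$, with $e_{ia}$ corresponding to the matrix unit $E_{aa}$ of $\T{n_i}$.
\end{prop}
\begin{proof}
Left multiplications are endomorphisms of $R_R$, so for the first claim we show that every $f:P_{ia}\to P_{jc}$ sends $N_i$ into $N_j$.
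We may assume $\Img f\not\subset N_j$.
Then $\Img f=P_{jk}$ for some $k\le n_j$, by Lemma \ref{chain} and since $N_j$ is the unique maximal submodule of $P_{jn_j}$.
So $f$ is an isomorphism onto $P_{jk}$.
Hence $(j,k)=(i,a)$, and $f$ preserves $N_i=J^{n_i-a+1}(P_{ia})$.

Now $\oR$ is the direct sum of the indecomposable projective $\oR$-modules $\oP_{ia}:=P_{ia}/N_i$.
The composition factors of $\oP_{jc}$ are the tops of $P_{jc},\dots,P_{jn_j}$, each occurring once.
As $K$ is algebraically closed, $\Hom_{\oR}(\oP_{ia},\oP_{jc})$ has dimension one if $i=j$ and $c\le a$, and is zero otherwise.
So the inclusions $\oP_{ia}\to\oP_{ic}$ $(c\le a)$ form a basis of $\End_{\oR}(\oR)\simeq\oR$.
They compose as the matrix units $E_{ca}$ of $\T{n_i}$ do.
\end{proof}

\begin{thm}
The functor $F=-\otimes_R\oR$ induces a bijection $\tilt(R)\to\tilt(\oR)$.
Under the isomorphism $\oR\simeq A$, it is the bijection of Section 3.
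\end{thm}
\begin{proof}
Put $\oP_{i,n_i+1}:=0$. Since $P_{ia}I=N_i$, we have
\[
F(M_i(a,b))\simeq P_{ia}/(P_{ib}+N_i)\simeq\oP_{ia}/\oP_{ib}.
\]
This is the module $M_i(a,b)$ for the left Harada algebra $\oR\simeq A$.
So $F$ sends each module \eqref{list} to the $\oR$-module with the same sets $S_1,\dots,S_m$.
\end{proof}

\section{Combinatorial description of tilting $R$-modules}
The description of tilting $\T{n}$-modules by triangulations (see \cite[Section 5]{Y}) can now be read off directly over $R$.
Let $\Pi_i$ be a convex polygon with vertices $1,\dots,n_i+2$ in cyclic order, and write $[p,q]$ for the segment joining vertices $p<q$.
We regard a triangulation as a set of diagonals.

\begin{thm}\label{polygon}
The assignment
\[
(\Delta_1,\dots,\Delta_m)\longmapsto\bigoplus_{i=1}^m\Bigl(P_{i1}\oplus\bigoplus_{[p,q]\in\Delta_i}M_i(p,q-1)\Bigr),
\]
where $\Delta_i$ runs over the triangulations of $\Pi_i$, is a bijection onto $\tilt(R)$.
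\end{thm}
\begin{proof}
The rule $(a,b)\mapsto[a,b+1]$ identifies the pairs $1\le a<b\le n_i+1$ with the diagonals of $\Pi_i$ together with the side $[1,n_i+2]$.
This side corresponds to $P_{i1}$.
The condition $a<c\le b<d$ becomes $a<c<b+1<d+1$, so a set of pairs is compatible exactly when no two of its segments cross.
A set of noncrossing diagonals of $\Pi_i$ has at most $n_i-1$ elements, with equality exactly for triangulations.
Hence compatible sets $S_i$ satisfy $\sum_i|S_i|=\sum_in_i$ if and only if each consists of a triangulation and the side $[1,n_i+2]$.
The claim follows from \eqref{list}.
\end{proof}

A convex $(n+2)$-gon has $\frac1{n+1}\binom{2n}{n}$ triangulations, so Corollary \ref{cor_count} follows.

\begin{exam}
Let $R$ be any left Harada algebra of type $(3)$, and write $P_a=P_{1a}$.
The five triangulations of a pentagon give its five basic tilting modules:
\[
\begin{array}{c|l}
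\text{diagonals}&\text{tilting module}\\ \hline
{[2,5],\ [3,5]}&P_1\oplus P_2\oplus P_3\\
{[2,4],\ [2,5]}&P_1\oplus P_2/P_3\oplus P_2\\
{[1,3],\ [3,5]}&P_1\oplus P_1/P_2\oplus P_3\\
{[1,4],\ [2,4]}&P_1\oplus P_1/P_3\oplus P_2/P_3\\
{[1,3],\ [1,4]}&P_1\oplus P_1/P_2\oplus P_1/P_3
\end{array}
\]
\end{exam}

\begin{thebibliography}{AIR}
\bibitem[AIR]{AIR} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.
\bibitem[ASS]{ASS} I. Assem, D. Simson and A. Skowro\'nski, \emph{Elements of the Representation Theory of Associative Algebras, Vol. 1}, London Math. Soc. Student Texts 65, Cambridge University Press, 2006.
\bibitem[BO]{BO} Y. Baba and K. Oshiro, \emph{Classical Artinian Rings and Related Topics}, World Scientific, 2009.
\bibitem[B]{B} K. Bongartz, \emph{Tilted algebras}, in: Representations of Algebras (Puebla, 1980), Lecture Notes in Math. 903, Springer, 1981, 26--38.
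\bibitem[IZ]{IZ} O. Iyama and X. Zhang, \emph{Tilting modules over Auslander--Gorenstein algebras}, arXiv:1801.04738.
\bibitem[J]{J} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, arXiv:1302.2709.
\bibitem[Y]{Y} K. Yamaura, \emph{The classification of tilting modules over Harada algebras}, arXiv:0905.2245.
\end{thebibliography}

\end{document}
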